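# Polynomial Hamiltonians for similarity reductions of Drinfeld–Sokolov hierarchies of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuji and Suzuki showed that a similarity reduction of one Drinfeld–Sokolov hierarchy of type $D_4^{(1)}$ is the Hamiltonian system of the sixth Painlevé equation. We treat every affine Lie algebra, twisted or untwisted, every graded Heisenberg subalgebra, and every finite set of homogeneous flows whose centralizer is that subalgebra. We prove that the similarity reduction is always a polynomial Hamiltonian system, with canonical coordinates and Hamiltonians read off from one factorization of the dressing operator. The system has affine Weyl group symmetry and the Painlevé property. For flows of degree one we give the Hamiltonians in closed form. One example is an analogue of $P_{\rm VI}$ of order 12 with $W(E_8^{(1)})$ symmetry.

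## 1. Introduction

### Previous results

The main theorem of [FS1] derives $P_{\rm VI}$, with its canonical coordinates and Bäcklund transformations, from the $D_4^{(1)}$ hierarchy attached to the conjugacy class $D_4(a_1)$. It was extended to $D_{2n+2}^{(1)}$ in [FS2] and to $E_6^{(1)}$ in [FS3]. Several regular classes of type $A$ are treated in [NY1, KK, FS4, S1].

The most recent result is due to Suzuki [S2] (August 2026). He finds canonical coordinates for the degree-one flows of the classes $(n,\dots,n)$ of type $A$. His table of known cases contains only regular classes of types $A$, $D_{2n+2}$ and $E_6$. He states that "a universal method to express the similarity reductions as Hamiltonian systems has not yet been established", and that the invariants of the resulting systems must be identified case by case.

For arbitrary affine algebras and the principal Heisenberg subalgebra, Liu, Wu and Zhang [LWZ] obtain Lax pairs and affine Weyl group actions.

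Similarity reductions are isomonodromy equations. The symplectic nature of such equations is known in considerable generality [B1, B2, Y, BHH]. Darboux coordinates have been constructed for unramified poles with regular leading term [GMR, IM] and for $\mathfrak{gl}_2$ [MOA, MA]. The Painlevé property for generic unramified poles is due to Miwa and Malgrange [Mi, Ma]. A general Heisenberg subalgebra, however, leads to a ramified pole with several slopes and a non-regular leading term.

### What is new

- Theorem 1 gives the universal method asked for in [S2]. It covers all affine types, all conjugacy classes (regular or not), and flows of any degree. It also identifies the invariants that come from the degree-zero part of the Heisenberg subalgebra, and eliminates them.
- Theorems 2 and 3 prove the affine Weyl group symmetry and the Painlevé property in the same generality.
- Theorem 4 gives a closed formula for flows of degree one. It contains the systems of [FS1, FS2, FS3, S2] and gives their analogues of types $G_2$, $F_4$, $E_7$ and $E_8$.

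The key point is that one subalgebra $\mathfrak p$ serves as a polarization for all values of the times.

Several ideas are borrowed. Coordinates obtained from a polarization are standard in Kirillov's orbit method, and the "half depth" shape of $\mathfrak p$ is modelled on the subgroups in [Yu]. The description of the flows as the kernel of a closed two-form follows [B1, Y]. The Bäcklund transformations have the form introduced by Noumi and Yamada [NY2].

## 2. Setting and statements

### 2.1 The hierarchy

Let $\mathfrak g$ be a complex simple Lie algebra, and let $\langle\,,\rangle$ be a nonzero multiple of its Killing form. Let $\sigma$ be an automorphism with $\sigma^m=1$, and put $\zeta=e^{2\pi i/m}$. Define
$$L_k=z^k\{X\in\mathfrak g:\sigma X=\zeta^kX\},\qquad L=\prod_{k\le0}L_k\oplus\bigoplus_{k>0}L_k,\qquad d=z\frac{d}{dz}.$$
Let $(x|y)$ be the constant term of $\langle x,y\rangle$. This form is invariant, and $d$ is skew for it.

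Up to completion and central extension, $L\oplus\mathbb Cd$ is an affine Lie algebra with a gradation of some type $s$. All affine algebras and all such gradations arise in this way [Kac, Ch. 8]. We omit the centre, which does not affect the equations for the dressing operator.

Let $\mathfrak c\subset\mathfrak g$ be any $\sigma$-stable Cartan subalgebra. Write $\Phi$ for its roots and $\mathfrak g^\alpha$ for the root spaces, with $\mathfrak g^0=\mathfrak c$. The graded Heisenberg subalgebra, modulo the centre, is
$$\mathfrak s=L\cap\mathfrak c((z^{-1})).$$
Every element of the Weyl group, or of a twisted coset of it, occurs as $\sigma|_{\mathfrak c}$ for some $\sigma$. So all classes of Heisenberg subalgebras [KP] are included.

Choose a triangular decomposition $L_0=\mathfrak n_0^-\oplus\mathfrak h\oplus\mathfrak n_0^+$ with $\mathfrak s_0\subset\mathfrak h$. Put $\ell=\dim\mathfrak h$, $\ell_0=\dim\mathfrak s_0$, and
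$$\mathfrak n_-=\mathfrak n_0^-\oplus L_{<0},\qquad \mathfrak n_+=\mathfrak n_0^+\oplus L_{>0},\qquad \mathfrak b_+=\mathfrak h\oplus\mathfrak n_+,\qquad N_-=\exp\mathfrak n_-.$$
Group elements are taken in the adjoint representation of $\mathfrak g$.

Choose homogeneous generators of flows $a_j\in\mathfrak s_{k_j}$, with $k_j>0$, for $j=1,\dots,J$. Our only hypothesis is that their centralizer is $\mathfrak s$:

**(R)** For every $\alpha\in\Phi$ there is a $j$ with $\alpha(a_j)\ne0$.

For every $\mathfrak s$, this holds as soon as the span of the $a_j$ contains $\mathfrak s_1+\dots+\mathfrak s_m$. Put
$$\xi=\sum_jt_ja_j,\qquad \Lambda=d(\xi)=\sum_jk_jt_ja_j,\qquad N=\max_j k_j,$$
$$r_\alpha=\max\{k_j:\alpha(a_j)\neq0\}\ge1\quad(\alpha\in\Phi),\qquad r_0=0.$$
Then $r_{\sigma\alpha}=r_{-\alpha}=r_\alpha$. For elements of $\Phi\cup\{0\}$ we have
$$\alpha=\beta_1+\dots+\beta_k\ \Longrightarrow\ r_\alpha\le\max_i r_{\beta_i}.\tag{1}$$
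Let $\tau_\alpha(t)$ be the coefficient of $z^{r_\alpha}$ in $\alpha(\Lambda)$. It is a nonzero linear form in $t$. The space of times is
$$T=\{t\in\mathbb C^J:\tau_\alpha(t)\ne0\text{ for all }\alpha\in\Phi\}.$$

The **similarity reduction** is the following system for an $N_-$-valued function $W(t)$ with holomorphic coefficients and a constant $\rho\in\mathfrak s_0$:
$$B_j:=\partial_{t_j}(W)W^{-1}+Wa_jW^{-1}\in\mathfrak b_+,\tag{S1}$$
$$M:=d(W)W^{-1}+W(\rho+\Lambda)W^{-1}\in\mathfrak b_+.\tag{S2}$$
This is the formulation of [FS4]. In [FS1, FS2, FS3, S2], the degree-zero factor of $W$ is introduced afterwards, as a gauge transformation to $\mathfrak b_+$.

We have $d-M=W(d-\rho-\Lambda)W^{-1}$, and solutions satisfy $\partial_{t_j}M=d(B_j)+[B_j,M]\in\mathfrak n_+$. Hence the $\mathfrak h$-component $\kappa$ of $M$ is constant.

### 2.2 Coordinates and Hamiltonians

For a $\sigma$-orbit $\mathcal O\subset\Phi$, let $r_{\mathcal O}$ be the common value of $r_\alpha$ on $\mathcal O$, and put
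$$L^{\mathcal O}_k=L_k\cap z^k\bigoplus_{\alpha\in\mathcal O}\mathfrak g^\alpha .$$
This space has dimension at most one. We take it to be zero when $k\notin\mathbb Z$. Choose a set $\mathcal P$ of orbits that contains exactly one of $\mathcal O$ and $-\mathcal O$ whenever they are different. Define
$$\mathfrak m_\pm=\bigoplus_{\mathcal O}L^{\mathcal O}_{<\pm r_{\mathcal O}/2}\ \oplus\ \bigoplus_{\mathcal O\in\mathcal P}L^{\mathcal O}_{\pm r_{\mathcal O}/2},\qquad \mathfrak p=\mathfrak m_-\oplus\mathfrak s_{<0}.$$

Let $u_1,\dots,u_n$ consist of a basis of $\mathfrak h$-root vectors of $\mathfrak n_0^-$, together with a generator of each nonzero $L_k^{\mathcal O}$, $k<0$, that is not contained in $\mathfrak m_-$. Put
$$g(q)=\exp\Big(\sum_{\deg u_i=0}q_iu_i\Big)\exp\Big(\sum_{\deg u_i<0}q_iu_i\Big).$$
Every $W\in N_-$ factors uniquely as
$$W=g(q)\,e^x\,e^y,\qquad q\in\mathbb C^n,\quad x\in\mathfrak m_-,\quad y\in\mathfrak s_{<0}.\tag{2}$$
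Indeed, the constant term of $W$ determines the first factor of $g$. The other three exponents lie in complementary graded subspaces of $L_{<0}$, so the Campbell–Hausdorff formula determines them degree by degree. Define
$$\boxed{\;p_i=\Big(M\,\Big|\,\frac{\partial g}{\partial q_i}g^{-1}\Big),\qquad H_j=k_j\,(a_j|y).\;}\tag{3}$$

Each $u_i$ is an eigenvector for $\mathfrak s_0$. Denote its weight by $\chi_i\in\mathfrak s_0^*$.

**Theorem 1.** *Assume* (R).

(a) *We have* $\displaystyle 2n=\frac1m\sum_{\alpha\in\Phi}r_\alpha-\ell+\ell_0$.

(b) *For each $t\in T$, the map $(W,\rho)\mapsto(q,p,\kappa)$ is a bijection from the set of pairs satisfying* (S2) *onto $\mathbb C^{2n}\times\mathfrak h$. The $H_j$, the components of $\rho$, and all coefficients of $W$ belong to*
$$\mathcal R=\mathbb C[t,\tau_\alpha(t)^{-1}:\alpha\in\Phi][q,p,\kappa].$$

(c) *Under this bijection, for every $\kappa\in\mathfrak h$, the similarity reduction is equivalent to the system*
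$$\frac{\partial q_i}{\partial t_j}=\frac{\partial H_j}{\partial p_i},\qquad \frac{\partial p_i}{\partial t_j}=-\frac{\partial H_j}{\partial q_i}.\tag{H}$$
*The flows of* (H) *commute.*

(d) *The $\chi_i$ span $\mathfrak s_0^*$, and* (H) *has the first integrals*
$$\sum_i\chi_i(\eta)\,q_ip_i=(\kappa-\rho\,|\,\eta),\qquad\eta\in\mathfrak s_0.$$
*On a dense open set, they reduce* (H) *to quadratures and a polynomial Hamiltonian system of order $2(n-\ell_0)$.*

Let $e_i,f_i$ $(0\le i\le\ell)$ be the Chevalley generators, and let $(C_{ik})$ be the affine Cartan matrix. Define $\lambda_i$ by $[d-\kappa,e_i]=\lambda_ie_i$. Let $\varphi_i$ be the coefficient of $e_i$ in $M$.

**Theorem 2.** *For all $t\in T$ and $\kappa\in\mathfrak h$, each $\varphi_i$ is a nonzero polynomial in $(q,p)$. The maps*
$$s_i:(W,\rho,t)\longmapsto\big(\exp(-\lambda_i\varphi_i^{-1}f_i)\,W,\ \rho,\ t\big)$$
*are birational canonical transformations that carry* (H) *to* (H), *with $\lambda_k\mapsto\lambda_k-C_{ik}\lambda_i$. They define a faithful action of the affine Weyl group.*

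**Theorem 3.** *Every local holomorphic solution of* (H) *extends meromorphically to the universal cover of $T$.*

None of these theorems needs a genericity assumption on $\kappa$ or $\rho$.

## 3. The phase space

In this section, coefficients may lie in any commutative $\mathbb C$-algebra $R$, and $t\in R^J$ is any point at which all $\tau_\alpha(t)$ are invertible. The factorization (2) holds over $R$, with the same proof. We will use $R=\mathbb C$, $R=\mathcal R$ and $R=\mathbb C[\varepsilon]/(\varepsilon^2)$.

### 3.1 The polarization

We use three facts. Write $r=r_{\mathcal O}$.

1. The automorphism $\sigma$ permutes the root spaces in $\mathcal O$ cyclically. So $\dim L_k^{\mathcal O}=1$ for $k$ in one residue class modulo $m/|\mathcal O|$, and $L_k^{\mathcal O}=0$ otherwise.
2. The form pairs $L_k^{\mathcal O}$ perfectly with $L_{-k}^{-\mathcal O}$, and $\mathfrak s_k$ with $\mathfrak s_{-k}$. All other pairings between these spaces vanish.
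3. On $\mathfrak g^\alpha((z^{-1}))$, the operator $\operatorname{ad}\Lambda$ is multiplication by $\tau_\alpha z^{r}+(\text{lower terms})$. So the degree-$r$ part $\Lambda_r$ of $\Lambda$ gives isomorphisms $\operatorname{ad}\Lambda_r:L_k^{\mathcal O}\to L_{k+r}^{\mathcal O}$. In particular, $m/|\mathcal O|$ divides $r$.

**Lemma A.** *The space $\mathfrak p$ is a subalgebra, and*
$$\mathfrak p^\perp=\mathfrak m_+\oplus\mathfrak s_{\le0}\supset L_{\le0},\qquad (a_j\,|\,[\mathfrak p,\mathfrak p])=0.$$
*The map $\operatorname{ad}\Lambda:\mathfrak m_-\to\mathfrak m_+$ is bijective. The group $\exp\mathfrak p$ preserves the affine space $d-\Lambda+\mathfrak p^\perp$.*

*Proof.* For $\alpha\in\Phi\cup\{0\}$, the $\mathfrak g^\alpha$-component of an element of $\mathfrak p$ has negative degree, at most $-r_\alpha/2$. The bracket of an $\alpha$-component with a $\beta$-component therefore has degree strictly less than $-\frac12\max(r_\alpha,r_\beta)$. By (1), this is at most $-\frac12r_{\alpha+\beta}$. Hence $\mathfrak p$ is a subalgebra.

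Suppose that $\mathcal O=-\mathcal O$ and that $v\ne0$ spans $L^{\mathcal O}_{-r/2}$. Facts 2 and 3 give $(v|[\Lambda_r,v])\neq0$ for $t\in T$. This contradicts the invariance of the form. So $L^{\mathcal O}_{\pm r/2}=0$ for such orbits.

The formula for $\mathfrak p^\perp$ now follows from fact 2 and the choice of $\mathcal P$. The bijectivity follows from fact 3.

On each $L^{\mathcal O}$, the operator $\operatorname{ad}a_j$ either vanishes or raises the degree by at most $r$. So $[a_j,\mathfrak p]\subset\mathfrak m_+\subset\mathfrak p^\perp$, which means that $(a_j|[\mathfrak p,\mathfrak p])=0$.

The last assertion holds because $[\mathfrak p,d]$, $[\mathfrak p,\Lambda]$ and $[\mathfrak p,\mathfrak p^\perp]$ all lie in $\mathfrak p^\perp$. ∎

*Proof of Theorem 1(a).* For $0<k<r$, the spaces $L^{\mathcal O}_{-k}$ and $L^{-\mathcal O}_{k-r}$ have the same dimension, by facts 2 and 3. If they are nonzero, they are distinct, and exactly one of them lies in $\mathfrak m_-$. Therefore
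$$2n=2\dim\mathfrak n_0^-+\sum_{\mathcal O}\sum_{0<k<r_{\mathcal O}}\dim L^{\mathcal O}_{-k}
=(\dim L_0-\ell)+\sum_{\mathcal O}\frac{r_{\mathcal O}|\mathcal O|}{m}-(\dim L_0-\ell_0).$$
This is the stated formula. ∎

### 3.2 A normal form

**Lemma B.** *For every $Q\in\mathfrak p^\perp$ there are unique $x\in\mathfrak m_-$ and $h\in\mathfrak s_{\le0}$ such that*
$$e^{-\operatorname{ad}x}(d-\Lambda-Q)=d-\Lambda-h.\tag{4}$$

*Proof.* Let $\pi:\mathfrak p^\perp\to\mathfrak m_+$ be the projection along $\mathfrak s_{\le0}$. By Lemma A, the left side of (4) lies in $d-\Lambda+\mathfrak p^\perp$. So (4) holds for some $h$ if and only if
$$x=(\operatorname{ad}\Lambda)^{-1}\pi\big(\mathcal F(x)-Q\big),\tag{5}$$
where
$$\mathcal F(x)=\sum_{k\ge1}\frac{(-\operatorname{ad}x)^k}{k!}(d-Q)-\sum_{k\ge2}\frac{(-\operatorname{ad}x)^k}{k!}\Lambda .$$

For $w\ge0$, let $\mathfrak m_\pm(w)$ be the set of elements of $\mathfrak m_\pm$ whose $\mathfrak g^\alpha$-component has degree at most $\pm r_\alpha/2-w$ for every $\alpha$. These filtrations are complete and separated, and $\mathfrak m_\pm(0)=\mathfrak m_\pm$. Moreover, $\operatorname{ad}\Lambda$ maps $\mathfrak m_-(w)$ onto $\mathfrak m_+(w)$. It therefore suffices to prove
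$$x-x'\in\mathfrak m_-(w)\ \Longrightarrow\ \pi\big(\mathcal F(x)-\mathcal F(x')\big)\in\mathfrak m_+(w+\tfrac12).\tag{6}$$
The right side of (5) is then a contraction, so it has a unique fixed point.

Fix $\alpha\in\Phi$. The $\mathfrak g^\alpha$-component of $\mathcal F(x)-\mathcal F(x')$ is a sum of terms
$$\operatorname{ad}x_1\cdots\operatorname{ad}x_k\,(Y),\qquad x_i\in\mathfrak g^{\beta_i}((z^{-1})),\quad\beta_i\in\Phi,\quad \sum_i\deg x_i\le-w-\tfrac12\sum_ir_{\beta_i}.$$
We must show that each term has degree at most $\frac12(r_\alpha-1)-w$. The numbers $r_\alpha$ and $r_{\beta_i}$ are all at least 1. There are three cases.

- If $Y=d$, the degree is at most $-w$, which suffices.
- Suppose $Y$ is the $\mathfrak g^\gamma$-component of $Q$, where $\gamma=\alpha-\sum\beta_i\in\Phi\cup\{0\}$. Then $\deg Y\le r_\gamma/2$. By (1), $r_\gamma\le r_\alpha+\sum_i r_{\beta_i}-1$, which gives the bound.
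- Suppose $Y=\Lambda$ and $k\ge2$. The innermost bracket raises the degree by $r_{\beta_k}$. So the term has degree at most $-w+\frac12\big(r_{\beta_k}-\sum_{i<k}r_{\beta_i}\big)$. Since $\beta_k=\alpha-\sum_{i<k}\beta_i$, (1) gives $r_{\beta_k}\le r_\alpha+\sum_{i<k}r_{\beta_i}-1$, which gives the bound.

This proves (6). ∎

### 3.3 Proof of Theorem 1(b)

We prove the bijection over every $R$. Fix $q$ and write $g=g(q)$. For $M\in L$, define $Q$ by $d-\Lambda-Q=g^{-1}(d-M)g$, that is,
$$Q=g^{-1}Mg-g^{-1}d(g)-\Lambda.\tag{7}$$
Since $g^{-1}d(g)\in L_{<0}\subset\mathfrak p^\perp$, we have $Q\in\mathfrak p^\perp$ if and only if
$$(M\,|\,gvg^{-1})=(\Lambda|v)\quad\text{for all }v\in\mathfrak p.\tag{8}$$

For $y\in\mathfrak s_{<0}$ we have
$$e^{\operatorname{ad}y}(d-\rho-\Lambda)=d-\Lambda-h,\qquad h=\rho+d(y).$$
The map $(\rho,y)\mapsto h$ is a bijection onto $\mathfrak s_{\le0}$. Put $W=ge^xe^y$ and $M=d-W(d-\rho-\Lambda)W^{-1}$. By Lemmas A and B, the map $(x,y,\rho)\mapsto M$ is a bijection onto the set of all $M\in L$ that satisfy (8).

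It remains to impose $M\in\mathfrak b_+$. Differentiating the bijection (2) at $x=y=0$ gives
$$\mathfrak n_-=\bigoplus_iR\,\frac{\partial g}{\partial q_i}g^{-1}\ \oplus\ g\mathfrak pg^{-1}.$$
So (8), together with arbitrary values of the $p_i$ in (3), defines exactly one linear functional on $\mathfrak n_-$. This functional vanishes on $L_{<-N}$, which is an ideal of $\mathfrak n_-$ contained in $\mathfrak p$. It is therefore represented by a unique element of $\mathfrak n_+$, of degree at most $N$. The component $\kappa$ is unconstrained, because $\mathfrak h\perp\mathfrak n_-$.

This proves the bijection. It is compatible with homomorphisms of $R$, so taking $R=\mathcal R$ proves the polynomiality. ∎

The proof gives a finite algorithm for the Hamiltonians:

1. Solve the linear equations (3) and (8) for $M\in\kappa+\mathfrak n_+$.
2. Form $Q$ by (7).
3. Iterate (5) until the coefficients of $h$ in (4) of degree at least $-N$ are determined. Then
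$$H_j=-(a_j|h).\tag{9}$$

## 4. The Hamiltonian structure

### 4.1 Proof of Theorem 1(c)

Fix $\kappa$. By (b), we may regard $W$, $\rho$ and $M$ as functions on $\mathcal Z=\mathbb C^{2n}\times T$. Let $\delta$ denote the exterior derivative on $\mathcal Z$.

For a first-order variation $X$ of $(W,\rho,t)$, put
$$\omega_X=W^{-1}X(W)\in\mathfrak n_-,\qquad A_X=W\big(\omega_X+X(\xi)\big)W^{-1}.$$
Vary the identity $d-M=W(d-\rho-\Lambda)W^{-1}$ and use $[X(\xi),d-\rho-\Lambda]=-X(\Lambda)$. This gives
$$[A_X,d-M]=W\,X(\rho)\,W^{-1}-X(M).\tag{10}$$
By §3.3 over $\mathbb C[\varepsilon]/(\varepsilon^2)$, the tangent vectors to $\mathcal Z$ are exactly the variations with $X(M)\in\mathfrak n_+$.

**The flows.** Consider the variation $X_j$ defined by
$$X_j(t_k)=\delta_{jk},\qquad X_j(\rho)=0,\qquad X_j(W)W^{-1}=-(Wa_jW^{-1})_{\mathfrak n_-}.$$
Then $A_{X_j}\in\mathfrak b_+$, and (10) gives $X_j(M)\in\mathfrak n_+$. So $X_j$ is a vector field on $\mathcal Z$. The solutions of (S1), (S2) with parameter $\kappa$ are exactly the local sections of $\mathcal Z\to T$ that are tangent to all the $X_j$.

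**A one-form.** Put $\theta=(\Lambda\,|\,W^{-1}\delta W)$ and $\Omega=\delta\theta$. With $P=e^xe^y$, we have
$$\theta=(W\Lambda W^{-1}\,|\,\delta g\,g^{-1})+(\Lambda\,|\,P^{-1}\delta P).$$
The difference $M-W\Lambda W^{-1}$ lies in $\mathfrak h+\mathfrak n_-$, which is orthogonal to $\mathfrak n_-$. So the first term equals $\sum p_i\,\delta q_i$.

In the second term, $P^{-1}\delta P\equiv\delta x+\delta y$ modulo brackets of elements of $\mathfrak p$. The element $\Lambda$ is orthogonal to these brackets by Lemma A, and it is orthogonal to $\mathfrak m_-$. So the second term equals $(\Lambda|\delta y)=\sum t_j\,\delta H_j$. Therefore
$$\Omega=\sum_i\delta p_i\wedge\delta q_i-\sum_j\delta H_j\wedge\delta t_j.\tag{11}$$

**The kernel of $\Omega$.** The Maurer–Cartan equation gives
$$\Omega(X,Y)=(X(\Lambda)|\omega_Y)-(Y(\Lambda)|\omega_X)-(\Lambda\,|\,[\omega_X,\omega_Y]).$$
On the other hand,
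$$W^{-1}[A_Y,d-M]W=[\omega_Y,d-\rho]-[\omega_Y,\Lambda]-Y(\Lambda).$$
Pairing this with $\omega_X$ gives $-(\Lambda|[\omega_X,\omega_Y])-(Y(\Lambda)|\omega_X)$, because $\mathfrak n_-$ is isotropic. Pairing it with $X(\xi)$ gives $(X(\Lambda)|\omega_Y)$, because $\mathfrak s$ is abelian and $d$ is skew. Hence
$$\Omega(X,Y)=(A_X\,|\,[A_Y,d-M]).$$
Now take $X=X_j$ and apply (10) to $Y$:
$$\Omega(X_j,Y)=(\omega_{X_j}+a_j\,|\,Y(\rho))-(A_{X_j}\,|\,Y(M))=0.$$
The first pairing vanishes because $Y(\rho)\in\mathfrak h$. The second vanishes because $\mathfrak b_+\perp\mathfrak n_+$.

Thus $\iota_{X_j}\Omega=0$. By (11), this gives $X_j(q_i)=\partial H_j/\partial p_i$ and $X_j(p_i)=-\partial H_j/\partial q_i$, which is (H).

Since $\Omega$ is closed, $[X_j,X_k]$ also lies in its kernel. This field is tangent to the fibres $\mathbb C^{2n}$, on which $\Omega$ is nondegenerate. So $[X_j,X_k]=0$. ∎

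### 4.2 Proof of Theorem 1(d)

**The weights span.** Suppose that $\eta\in\mathfrak s_0$ commutes with all the $u_i$. Then $\eta$ is central in $L_0$. Assume that $\alpha(\eta)\neq0$ for some root $\alpha$, and let $\mathcal O$ be its orbit.

The element $\eta$ acts on $L^{\pm\mathcal O}$ by the scalar $\pm\alpha(\eta)$. Hence $L_0^{\mathcal O}=0$. By periodicity, $L^{\mathcal O}_{-k}\ne0$ for some $k$ with $0<k<r_{\mathcal O}$. One of $L^{\mathcal O}_{-k}$ and $L^{-\mathcal O}_{k-r_{\mathcal O}}$ is then spanned by some $u_i$, a contradiction. So $\eta=0$, and the $\chi_i$ span $\mathfrak s_0^*$.

**The integrals.** Conjugation by $e^\eta$ preserves (S2) and the factorization (2), and it fixes $y$ and $\kappa$. So each $H_j$ is invariant under
$$(q_i,p_i)\mapsto(e^{\chi_i(\eta)}q_i,\ e^{-\chi_i(\eta)}p_i).$$
Differentiating the action on $g$ gives $\sum_i\chi_i(\eta)q_i(\partial g/\partial q_i)g^{-1}=\eta-g\eta g^{-1}$. By (4) and (7), $g^{-1}Mg\equiv e^{\operatorname{ad}x}(\Lambda+h)$ modulo $L_{<0}$. Therefore
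$$\sum_i\chi_i(\eta)q_ip_i=(\kappa|\eta)-(\Lambda+h\,|\,e^{-\operatorname{ad}x}\eta)=(\kappa-\rho\,|\,\eta).$$
For the last equality, note that $e^{-\operatorname{ad}x}\eta-\eta$ is a sum of elements of $\mathfrak m_-$ and of $[\mathfrak p,\mathfrak p]$. These are orthogonal to both $\Lambda$ and $h$.

**The reduction.** Renumber so that $\chi_1,\dots,\chi_{\ell_0}$ form a basis of $\mathfrak s_0^*$. For $i>\ell_0$, write $\chi_i=\sum_{k\le\ell_0}b_{ik}\chi_k$. Locally on the set $q_1\cdots q_{\ell_0}\ne0$, put
$$\bar q_i=q_i\prod_kq_k^{-b_{ik}},\qquad \bar p_i=p_i\prod_kq_k^{b_{ik}},\qquad \nu_k=q_kp_k+\sum_{i>\ell_0}b_{ik}q_ip_i.$$
Then
$$\sum_i p_i\,\delta q_i=\sum_{i>\ell_0}\bar p_i\,\delta\bar q_i+\sum_k\nu_k\,\delta\log q_k.$$
By invariance, $H_j$ does not depend on the $\log q_k$ in these coordinates. It is therefore obtained from the original $H_j$ by the substitution
$$q_k=1,\qquad p_k=\nu_k-\sum_{i>\ell_0} b_{ik}\bar q_i\bar p_i,\qquad (q_i,p_i)=(\bar q_i,\bar p_i).$$
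The result is a polynomial. The $\nu_k$ are constant, and the $\log q_k$ are recovered by quadrature. ∎

## 5. Proof of Theorem 2

**The polynomial $\varphi_i$ is nonzero.** Take any $W\in N_-$ and factor it as in (2). By Lemma A, the $\mathfrak n_+$-component of $W\Lambda W^{-1}$ satisfies (8). It is therefore the $\mathfrak n_+$-component of $M$ at some point $(q,p)$.

Suppose that $\varphi_i\equiv0$. Then $(\Lambda|W^{-1}f_iW)=0$ for all $W\in N_-$. So $\Lambda$ is orthogonal to the ideal of $\mathfrak n_-$ generated by $f_i$. This ideal contains every negative root space whose root involves the $i$-th simple root. Hence $\Lambda$ lies in the subalgebra generated by the $e_k$ with $k\ne i$.

Thus $\Lambda$ is a nilpotent element of a finite-dimensional semisimple subalgebra of the loop algebra. Its value at every $z\ne0$ is then nilpotent in $\mathfrak g$. But these values lie in $\mathfrak c$ and are not all zero. This is a contradiction.

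**The map $s_i$ preserves (S2).** Write $d-M=d-\kappa-\varphi_ie_i-M'$. Here $M'$ lies in the sum of the other positive root spaces, which is stable under $\operatorname{ad}f_i$. With $\alpha_i^\vee=[e_i,f_i]$, we have
$$e^{c\operatorname{ad}f_i}(d-\kappa-\varphi_ie_i)=d-\kappa+c\varphi_i\alpha_i^\vee-\varphi_ie_i+c(\lambda_i+c\varphi_i)f_i.$$
For $c=-\lambda_i/\varphi_i$, the last term vanishes. So $s_i$ preserves (S2), fixes $\varphi_i$, and acts on $d-\kappa$ by the $i$-th simple reflection. It follows that $s_i^2=1$. By Theorem 1(b), $s_i$ is birational.

**It is canonical and preserves the flows.** For fixed $\kappa$,
$$s_i^*\theta-\theta=(M|f_i)\,\delta c=(e_i|f_i)\,\lambda_i\,\frac{\delta\varphi_i}{\varphi_i}.$$
This form is closed, so $s_i$ preserves $\Omega$. It also fixes $t$. Now $X_j$ is the unique vector field in $\ker\Omega$ lying over $\partial/\partial t_j$. Hence $s_i$ preserves $X_j$.

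**The Coxeter relations.** Suppose that the product of the $i$-th and $k$-th simple reflections has finite order $m_{ik}$, where $i\ne k$. Then $(s_is_k)^{m_{ik}}$ fixes $\kappa$. It replaces $W$ by $\gamma W$, where $\gamma$ lies in the unipotent group generated by $\exp\mathbb Cf_i$ and $\exp\mathbb Cf_k$.

Let $\mathfrak l$ be the finite-dimensional reductive algebra generated by $\mathfrak h$, $d$, $e_i$, $f_i$, $e_k$ and $f_k$. Let $D$ be the projection of $d-M$ to $\mathfrak l$. Both $D$ and $\gamma D\gamma^{-1}$ lie in $d-\kappa+(\mathfrak l\cap\mathfrak n_+)$.

For generic $\kappa$, the element $d-\kappa$ is regular semisimple in $\mathfrak l$. Both $D$ and $\gamma D\gamma^{-1}$ are then conjugate to it under $\exp(\mathfrak l\cap\mathfrak n_+)$. So, in the adjoint group of $\mathfrak l$, the element $\gamma$ lies in the positive Borel subgroup. It also lies in the opposite unipotent subgroup, so $\gamma=1$.

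Thus $(s_is_k)^{m_{ik}}=1$ as a birational map. The action is faithful because the affine action on $d+\mathfrak h$ is faithful. ∎

## 6. Proof of Theorem 3

We use two classical results.

**Multisummability** ([BBRS]; [PS, Ch. 7]). Let $\hat f$ be a formal power series in $z^{-1}$ that solves $d(f)=C(z)f$, where $C$ is a matrix polynomial of degree at most $N$. In all but finitely many directions, $\hat f$ has a multisum. The multisum is a holomorphic solution, asymptotic to $\hat f$ on the open sector of opening $\pi/N$ bisected by that direction. Multisummation preserves polynomial identities among the components of $\hat f$.

**Analytic Fredholm theorem.** Let $\mathcal K_t$ be a holomorphic family of compact operators on a Banach space, parametrized by a connected complex manifold. If $1-\mathcal K_t$ is invertible for one $t$, then its inverse is meromorphic in $t$.

We regard $W$ as an element of $\operatorname{End}(\mathfrak g)[[z^{-1}]]$, and write $W_0$ for its constant term.

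### Step 1: a neighbourhood independent of the solution

Fix $t^*\in T$. Choose finitely many directions $\vartheta_\nu$ that go round the circle in steps smaller than $\pi/(2N)$, such that
$$\operatorname{Re}\big(\tau_\alpha(t^*)e^{ir_\alpha\vartheta_\nu}\big)\neq0\quad\text{for all }\alpha,\nu.$$
Choose $0<\epsilon<\pi/(4N)$ and a ball $U\ni t^*$ with the following two properties:

- the sectors $I_\nu=\{z\neq 0:|\arg z-\vartheta_\nu|\le\epsilon\}$ are disjoint;
- $\operatorname{Re}(\tau_\alpha(t)z^{r_\alpha})$ has no zero, and hence constant sign, on $\overline U\times I_\nu$.

We show that every solution holomorphic near any point $t^0\in U$ extends meromorphically to $U$.

### Step 2: Stokes factors

By (S2), the series $W(t^0)$ solves the linear system $d(W)=MW-W(\rho+\Lambda)$ at $t=t^0$. The coefficients of this system have degree at most $N$.

Let $F_\nu$ be a multisum of $W(t^0)$ whose asymptotic expansion is valid on $\vartheta_\nu-\epsilon\le\arg z\le\vartheta_{\nu+1}+\epsilon$. Preservation of the Lie bracket is a polynomial identity. So $F_\nu(z)\in\operatorname{Aut}\mathfrak g$ for large $z$.

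For large $z\in I_\nu$, the function $S_\nu=\log(F_{\nu-1}^{-1}F_\nu)$ is a derivation of $\mathfrak g$, and hence an element of $\mathfrak g$. It tends to 0 and satisfies $d(S_\nu)=[\rho+\Lambda(t^0),S_\nu]$. Therefore
$$S_\nu=\sum_\alpha z^{\alpha(\rho)}e^{\alpha(\xi(t^0))}S_{\nu,\alpha},\qquad S_{\nu,\alpha}\in\mathfrak g^\alpha\text{ constant}.$$
Only roots with $\operatorname{Re}(\tau_\alpha(t^0)z^{r_\alpha})<0$ on $I_\nu$ can occur in this sum.

Put $E=e^{\xi(t)-\xi(t^0)}$. By Step 1, $ES_\nu E^{-1}$ decays exponentially on $I_\nu$, uniformly for $t\in U$.

### Step 3: a $\bar\partial$-problem

For large $z$, define a function $F$ as follows. Between $I_\nu$ and $I_{\nu+1}$, put $F=F_\nu$. On $I_\nu$, put
$$F=F_{\nu-1}\exp\big(\psi_\nu(\arg z)S_\nu\big),$$
where $\psi_\nu$ is smooth, equal to 0 near the first edge of $I_\nu$ and to 1 near the second.

Then $F$ is asymptotic to $W(t^0)$ in all directions. It tends to an invertible constant, so it extends from a neighbourhood of infinity to a smooth map $\mathbb C\to GL(\mathfrak g)$. Put
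$$A_t=E\,(F^{-1}\bar\partial F)\,E^{-1}.$$
For large $z$, we have $A_t=(\bar\partial\psi_\nu)\,ES_\nu E^{-1}$ on $I_\nu$, and $A_t=0$ outside these sectors. So $A_t$ decays exponentially, uniformly in $t\in U$, and it is holomorphic in $t$.

On the Banach space $C(\mathbb P^1,\operatorname{End}\mathfrak g)$, define
$$(\mathcal K_tY)(z)=\frac1\pi\int_{\mathbb C}\frac{Y(w)A_t(w)}{z-w}\,d^2w.$$
These operators are compact by the Arzelà–Ascoli theorem, and they depend holomorphically on $t$. They satisfy $\bar\partial(\mathcal K_tY)=YA_t$ and $(\mathcal K_tY)(\infty)=0$.

If $Y=\mathcal K_{t^0}Y$, then $YF^{-1}$ is entire and vanishes at infinity, so $Y=0$. Hence $1-\mathcal K_{t^0}$ is invertible. It follows that
$$Y=(1-\mathcal K_t)^{-1}1$$
is meromorphic on $U$ and holomorphic near $t^0$. By Liouville's theorem, $Y|_{t=t^0}=W_0(t^0)^{-1}F$.

Expanding the Cauchy kernel shows that $Y$ has the asymptotic expansion
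$$V=1+\sum_{k\ge1}\frac{z^{-k}}{\pi}\int_{\mathbb C}w^{k-1}Y(w)A_t(w)\,d^2w.$$
The expansion is uniform in $\arg z$ and in $t$ near $t^0$, so it may be differentiated in $t$. The function $Z=YEF^{-1}$ satisfies $\bar\partial Z=0$, so it is entire in $z$. The coefficients of $V$ and the matrix $Z|_{z=0}$ are meromorphic on $U$.

### Step 4: comparison with the given solution

For $t$ near $t^0$, the matrix $Y$ is invertible on all of $\mathbb P^1$, and
$$\partial_{t_j}(Z)Z^{-1}=\partial_{t_j}(Y)Y^{-1}+Ya_jY^{-1}.$$
The left side is entire, and the right side has polynomial growth. So both sides equal a polynomial in $z$. This polynomial coincides with its asymptotic series $\partial_{t_j}(V)V^{-1}+Va_jV^{-1}$. Thus
$$\partial_{t_j}V=-(Va_jV^{-1})_{<0}\,V,\tag{12}$$
where the subscript denotes the part with negative powers of $z$.

By (S1), the series $W_0^{-1}W$ also satisfies (12), and it agrees with $V$ at $t^0$. Equation (12) expresses the derivative of each coefficient as a polynomial in finitely many coefficients. It therefore determines all Taylor coefficients at $t^0$. Hence $V=W_0^{-1}W$ near $t^0$.

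Consequently, $b=W_0\,Z|_{z=0}$ satisfies $\partial_{t_j}b=(B_j|_{z=0})\,b$ and $b(t^0)=1$. In a suitably ordered basis of $\mathfrak h$-weight vectors, $b$ is upper triangular and $W_0$ is lower unitriangular. So $Z|_{z=0}=W_0^{-1}b$ is a Gauss decomposition, and $W_0$ is a rational function of $Z|_{z=0}$ whose denominators are nonzero at $t^0$.

All coefficients of $W=W_0V$ therefore extend meromorphically to $U$. The same holds for $q_i$ and for $p_i=(W\Lambda W^{-1}|(\partial g/\partial q_i)g^{-1})$, which are polynomials in $t$ and in finitely many coefficients of $W$.

### Step 5: globalization

A germ of a meromorphic solution at a point of $U$ is holomorphic at some nearby points. By Steps 2–4 and the identity theorem, it extends uniquely to $U$. So the sheaf of meromorphic solutions of (H) is locally constant on $T$. Its pullback to the universal cover is constant. ∎

## 7. Closed formulas and examples

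### 7.1 Flows of degree one

Assume that all $k_j=1$. Then $r_\alpha=1$ for all $\alpha$, $\mathfrak p=L_{<0}$, and the $u_i$ form a basis of $\mathfrak n_0^-$. Let $u^i\in\mathfrak n_0^+$ be the dual basis, and put $u=\sum q_iu_i$.

**Theorem 4.** *If all $k_j=1$ and* (R) *holds, then*
$$H_j=-\frac12\sum_{\alpha\in\Phi}\frac{\alpha(a_j)}{\alpha(\Lambda)}\,\langle Q_\alpha,Q_{-\alpha}\rangle,\tag{13}$$
*where $Q_\alpha$ is the $\mathfrak g^\alpha$-component of*
$$Q=e^{-\operatorname{ad}u}\Big(\kappa+\Big[\frac{\operatorname{ad}u}{1-e^{-\operatorname{ad}u}}\sum_ip_iu^i\Big]_{\mathfrak n_0^+}\Big).\tag{14}$$
*In particular, $H_j$ has degree at most two in $p$. If $\ell_0=0$, the solutions depend only on the ratios of the $t_j$.*

*Proof.* Here $g=e^u$, and (8) says that $M=g\Lambda g^{-1}+M_0$ with $M_0\in\kappa+\mathfrak n_0^+$. We have
$$\frac{\partial g}{\partial q_i}g^{-1}=\frac{e^{\operatorname{ad}u}-1}{\operatorname{ad}u}\,u_i.$$
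Since $\operatorname{ad}u$ is skew and nilpotent, solving (3) for $M_0$ and substituting in (7) gives (14).

The degree-zero part of (4) is $[x_{-1},\Lambda]=Q-\rho$. Hence $x_{-1}=-\sum_\alpha Q_\alpha/\alpha(\Lambda)$. Modulo $\mathfrak s^\perp$, the degree $-1$ part of (4) is
$$-h_{-1}\equiv[x_{-1},Q]-\tfrac12[x_{-1},[x_{-1},\Lambda]]\equiv\tfrac12[x_{-1},Q].$$
By (9), $H_j=\frac12([a_j,x_{-1}]\,|\,Q)$, which is (13).

If $\ell_0=0$, then $Q$ has no $\mathfrak c$-component, and $\sum t_jH_j=-\frac12\langle Q,Q\rangle=-\frac12\langle\kappa,\kappa\rangle$. So $\sum t_j\partial_{t_j}$ annihilates $q$ and $p$. ∎

For $\sigma=1$ and $m=1$, formula (13), viewed as a function of $Q$, is the Hamiltonian of [B2] up to normalization.

**The case of [FS1].** Here $\mathfrak g$ is of type $D_4$, $m=4$, and $\mathfrak n_0^-=\mathbb Cf_2$. We get $2n=24/4-4=2$, with $g=e^{qf_2}$ and $p=(M|f_2)$. In the notation of [FS1], this means $q=-\lambda$ and $p=\mu$. So (2) and (3) produce exactly their variables, and (H) with $(t_1,t_2)=(t,1)$ is the system that they identify with $P_{\rm VI}$.

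### 7.2 Exceptional analogues of $P_{\rm VI}$

Let $d_1,\dots,d_\ell$ be the degrees of the Weyl group of $\mathfrak g$. Let $m$ be a regular number [Sp]. This means that some regular semisimple element $v$ is conjugate to $\zeta v$. Let $\sigma$ be the inner automorphism that fixes a Cartan subalgebra pointwise and multiplies each simple root vector by $\zeta$.

We recall why $L_1$ then contains a regular semisimple element (compare [RLYG]). Kostant's slice meets every regular conjugacy class exactly once [Ko], and it is preserved by $\zeta^{-1}\sigma$. So the point $X$ of the slice that is conjugate to $v$ satisfies $\sigma X=\zeta X$.

Take $\mathfrak c$ to be the centralizer of $X$. By [Sp, Theorem 4.2], a Weyl group element with a regular $\zeta$-eigenvector has eigenvalues $\zeta^{1-d_i}$. Hence a basis $a_1,\dots,a_J$ of $\mathfrak s_1$ satisfies (R), and
$$J=\#\{i:m\mid d_i\},\qquad \ell_0=\#\{i:m\mid d_i-1\},\qquad 2n=\frac{|\Phi|}{m}-\ell+\ell_0.$$
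The following values of $m$ are regular by the tables in [Sp], and all have $\ell_0=0$.

| $\mathfrak g$ | degrees | $m$ | essential times $J-1$ | order $2n$ |
|---|---|---|---|---|
| $D_4$ | 2, 4, 4, 6 | 4 | 1 | 2 ([FS1]) |
| $E_6$ | 2, 5, 6, 8, 9, 12 | 6 | 1 | 6 ([FS3]) |
| $G_2$ | 2, 6 | 2 | 1 | 4 |
| $F_4$ | 2, 6, 8, 12 | 6, 4, 3 | 1 | 4, 8, 12 |
| $E_7$ | 2, 6, 8, 10, 12, 14, 18 | 6 | 2 | 14 |
| $E_8$ | 2, 8, 12, 14, 18, 20, 24, 30 | 12, 10, 8, 5 | 1 | 12, 16, 22, 40 |

Theorems 1–4 apply to every entry. For example, setting $(t_1,t_2)=(t,1)$ in the first $E_8$ entry gives the following.

**Corollary.** *The degree-one similarity reduction of the $E_8^{(1)}$ hierarchy with $m=12$ is a Hamiltonian system of order 12 with eight parameters. Its Hamiltonian, given by* (13) *and* (14)*, is polynomial in $(q,p)$, of degree at most two in $p$, and has only simple poles in $t$. The group $W(E_8^{(1)})$ acts on it by birational canonical transformations, and the system has the Painlevé property.*

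We make no claim that these systems are irreducible, or that they are inequivalent to systems obtained in other ways. In particular, the fourth-order ones should be compared with Sasano's systems [Sa].

### 7.3 Beyond degree one

**Arbitrary partitions.** Take the Heisenberg subalgebra of type $A$ attached to any partition $(n_1,\dots,n_s)$. Use the lowest positive flow of each block, which has degree $m/n_i$.

Roots inside block $i$ have $r_\alpha/m=1/n_i$. Roots between blocks $i$ and $k$ have $r_\alpha/m=1/\min(n_i,n_k)$. So (R) holds, with $\ell=\sum n_i-1$ and $\ell_0=s-1$. Theorem 1(d) gives a polynomial Hamiltonian system of order
$$2\sum_{i<k}\max(n_i,n_k)-2(s-1).$$
This is 2 for $(1,1,1)$ and $(2,2)$, and 4 for $(3,3)$, in agreement with [KK, FS4]. The formula applies equally to non-regular classes such as $(3,2)$, where the order is 4.

**An illustration of the algorithm.** Let $\mathfrak g=\mathfrak{sl}_2$ with $\langle X,Y\rangle=\frac12\operatorname{tr}XY$, and put
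$$\epsilon_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\epsilon_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\epsilon_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Take $\sigma=\operatorname{Ad}\epsilon_1$, $m=2$, $a_1=z\epsilon_3$, $a_2=z^3\epsilon_3$ and $(t_1,t_2)=(t,\frac13)$. Then $g=\exp(qz^{-1}\epsilon_2)$. Writing $\kappa=\kappa_1\epsilon_1$, the algorithm of §3.3 gives
$$M=\big(z^3+(t-2q^2)z\big)\epsilon_3+(\kappa_1-2qz^2)\epsilon_1-pz\,\epsilon_2,$$
$$H_1=\tfrac12p^2-2q^4+2tq^2+2\kappa_1q.$$
So $q''=8q^3-4tq-2\kappa_1$, which is $P_{\rm II}$ up to scaling, as expected for the modified KdV hierarchy.
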